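\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}

\title[A tagged particle from arbitrary initial data]{Scaling limit for a tagged particle in the exclusion process with long jumps: arbitrary initial data and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an invariance principle for a tagged particle in the symmetric exclusion process with jump rates of order $|z|^{-d-\alpha}$. It holds for all $0<\alpha\le 2$, in every dimension, and for any initial distributions having a measurable density profile.
\end{abstract}

\maketitle

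\section{Introduction}

The motion of one marked particle in an interacting system is best understood in equilibrium. For symmetric exclusion processes the invariance principle is due to Kipnis and Varadhan \cite{KV}, and it was extended to asymmetric rates in \cite{Var,SVY}. Away from equilibrium, Rezakhanlou \cite{Rez} found the limiting law of a particle chosen at random (see also \cite{Qua}). A prescribed particle is harder to follow, because the hydrodynamic limit says nothing about its immediate neighborhood. Results in dimension one were obtained in \cite{JL,JLS}.

The work closest to ours is that of Jara \cite{Jar}. It treats the exclusion process whose rates are symmetric, of class $C^2$ and homogeneous of degree $-(d+\alpha)$, with $0<\alpha<2$. The limit is a stable process whose jumps are suppressed with probability equal to the density at the target. The initial profile is assumed continuous and integrable. For $\alpha\geq1$, the initial distribution must also have entropy $O(n^d)$ with respect to a Bernoulli measure of constant density in $(0,1)$. On the infinite lattice, this excludes step profiles and all deterministic initial configurations. At the critical exponent $\alpha=2$, Zhao \cite{Zha} proved an invariance principle in equilibrium, for asymmetric rates and $d\geq2$. The critical hydrodynamic limit, in one dimension with reservoirs, was obtained in \cite{GS}.

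In this article we remove these hypotheses on the initial data and we reach the critical exponent. The profile may be any measurable function with values in $[0,1]$, and nothing else is asked of the initial distribution. The rates need only be asymptotically homogeneous. For $\alpha=2$ the time scale is $n^2/\log n$, and the limit is a diffusion with explicit coefficients. The main estimate is quantitative and uniform over all initial configurations. We do not treat $\alpha>2$, where the variance is finite and the limit involves the self-diffusion matrix already in equilibrium.

As in \cite{Jar}, we separate small and long jumps at a mesoscopic scale. The difficulty is the drift produced by the small ones, and we handle it without any reference measure. Let $h_t$ be the law of the tagged particle given the unlabeled configuration. The total current of all the particles is a gradient, so the drift can be written in terms of differences of $h_t$ at a fixed configuration. Two particles can trade places near a hole without leaving any trace in the configuration. Hence these differences make the entropy of $h_t$ grow, and that entropy is only $O(\log t)$. Bounding displacement by the growth of entropy is an idea of Nash \cite{Nas}; for its use with the Hellinger distance see \cite{BDKY}. At $\alpha=2$ no logarithm can be wasted, and we show that the relevant entropy increment is $O(\log\log n)$ unless particles or holes are very rare.

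Section \ref{s2} contains the definitions and the results. Section \ref{s3} is devoted to the entropy of the tagged particle. In Section \ref{s4} we prove the uniform estimate, first for $\alpha<2$ and then for $\alpha=2$. In Section \ref{s5} we deduce the invariance principle and prove uniqueness for the limiting martingale problem.

\section{The exclusion process with long jumps}\label{s2}

We write $|\cdot|$ for the maximum norm, $B(x,r)$ for its closed balls, and $\nabla_zf(x)=f(x+z)-f(x)$. Fix $\alpha\in(0,2]$. Let $q\geq0$ be a continuous, even function on $\bb R^d\setminus\{0\}$, homogeneous of degree $-(d+\alpha)$ and not identically zero. Let $p$ be a symmetric probability on $\bb Z^d\setminus\{0\}$ such that
\[
\lim_{|z|\to\infty}|z|^{d+\alpha}\big(p(z)-q(z)\big)=0 .
\]
This class contains the rates of \cite{Jar}. We have $p(z)\le C|z|^{-d-\alpha}$, and the reverse bound holds for large $z$ in an open cone. So there are a constant $M$ and points $z_m\in\bb Z^d$, $m\geq1$, with
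\begin{equation}\label{hub}
10m\le|z_m|\le Mm,\qquad p\geq c\,m^{-d-\alpha}\ \text{ on }B(z_m,5m).
\end{equation}

\subsection{The tagged particle}

Attach to each bond $\{x,y\}$ of $\bb Z^d$ an independent Poisson clock of rate $p(y-x)$. When it rings and exactly one of the two sites is occupied, the particle jumps to the other site. This defines the exclusion process $\eta_t\in\{0,1\}^{\bb Z^d}$. We identify a configuration with its set of occupied sites, and call the other sites \emph{holes}. We assume $\eta_0(0)=1$ and denote by $X_t$ the position of the particle that starts at the origin. Put
\[
X^n_t=\frac{X_{t\theta_n}}n,\qquad \theta_n=\begin{cases}n^\alpha,&\alpha<2,\\ n^2/\log n,&\alpha=2.\end{cases}
\]

We also use the stirring \emph{labels}: each site starts with one, and every ring exchanges the labels at the two ends of the bond. Each label is a random walk with generator $Lf=\sum_zp(z)\nabla_zf$, whose semigroup and kernel we call $P_t$. The labels carry the values of $\eta_0$.

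\subsection{The hydrodynamic limit}

Let $u_0:\bb R^d\to[0,1]$ be measurable. A sequence of distributions $\mu^n$ is \emph{associated to} $u_0$ if $n^{-d}\sum_x\eta(x)G(x/n)\to\int Gu_0$ in $\mu^n$-probability for every $G\in C_c(\bb R^d)$. The rescaled random walk converges to the symmetric stable process with generator
\[
\bb LF(x)=\begin{cases}\frac12\int q(y)\{F(x+y)+F(x-y)-2F(x)\}\,dy,&\alpha<2,\\[2pt]
\frac12\sum_{i,j}\mathsf a_{ij}\partial_i\partial_jF(x),&\alpha=2.\end{cases}
\]
Here $\mathsf a_{ij}=\lim_n(\log n)^{-1}\sum_{|z|\le n}z_iz_jp(z)$, a positive definite matrix. Let $u_t=e^{t\bb L}u_0$ be the solution of the hydrodynamic equation $\partial_tu=\bb Lu$. Put $v_t=1-u_t$ and
\[
\mc A_tF=\bb L(v_tF)-F\,\bb Lv_t,\qquad t>0.
\]
A c\`adl\`ag process $\mc Z$ \emph{solves the martingale problem} if $F(\mc Z_t)-\int_0^t\mc A_sF(\mc Z_s)ds$ is a martingale for all $F\in C_c^\infty(\bb R^d)$.

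\begin{theorem}\label{t1}
Let $d\geq1$, $0<\alpha\le2$, and let $u_0:\bb R^d\to[0,1]$ be measurable. The martingale problem has a unique solution $\mc Z$ with $\mc Z_0=0$. If the initial distributions $\mu^n$ are associated to $u_0$ and $\mu^n\{\eta(0)=1\}=1$, then $X^n$ converges in distribution to $\mc Z$ in $D([0,\infty),\bb R^d)$.
\end{theorem}

For $\alpha<2$,
\[
\mc A_tF(x)=\mathrm{p.v.}\int q(y)\big(1-u_t(x+y)\big)\{F(x+y)-F(x)\}\,dy,
\]
which is the generator found in \cite{Jar}. For $\alpha=2$ the limit is the diffusion
\begin{equation}\label{sde}
d\mc Z_t=-\mathsf a\nabla u_t(\mc Z_t)\,dt+\sqrt{1-u_t(\mc Z_t)}\;\mathsf a^{1/2}dW_t .
\end{equation}
By weak compactness, every sequence of configurations has a subsequence associated to some measurable profile. Theorem \ref{t1} thus describes all the limits that can arise from deterministic initial data.

The theorem rests on the following estimate. For a deterministic $\eta_0$, let $\rho_t=P_t\eta_0=E\eta_t$ and
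\[
A_tf(x)=\sum_zp(z)\big(1-\rho_t(x+z)\big)\nabla_zf(x).
\]
Let $\mc C_K$ be the set of functions supported in $B(0,K)$ with $C^2$ norm at most $K$, and write $F_n=F(\cdot/n)$.

\begin{theorem}\label{t2}
For each $K\geq1$ there is $C=C(p,K)$ such that, for every configuration $\eta_0$ with $\eta_0(0)=1$, every $F\in\mc C_K$, every $n\geq C$ and every $T\le K\theta_n$,
\[
\Big|EF_n(X_T)-F(0)-\int_0^TE\,A_tF_n(X_t)\,dt\Big|\le
\begin{cases}n^{-\frac{d(2-\alpha)}{2d+4}}(\log n)^C,&\alpha<2,\\[2pt] (\log n)^{-1/2}(\log\log n)^C,&\alpha=2.\end{cases}
\]
\end{theorem}

We do not claim that these rates are optimal.

\subsection{Elementary estimates}

Constants $c,C$ may change from line to line and never depend on $\eta_0$. We write $\La=\log n$, take $n$ large, and round lengths to integers where needed.

Let $\Gamma(f,g)=\sum_zp(z)\nabla_zf\,\nabla_zg$ and $\Gamma(f)=\Gamma(f,f)$. Since $\Gamma(P_sf)\le P_s\Gamma(f)$,
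\[
P_t(f^2)-(P_tf)^2=\int_0^tP_s\Gamma(P_{t-s}f)\,ds\geq t\,\Gamma(P_tf).
\]
Together with \eqref{hub} for $m=1$, this gives
\begin{equation}\label{grad}
\Gamma(\rho_t)\le t^{-1}\min(\rho_t,1-\rho_t),\qquad|\nabla_z\rho_t|\le C|z|t^{-1/2}.
\end{equation}
For $F\in\mc C_K$, both $|LF_n|$ and $\Gamma(F_n)$ are at most $C/\theta_n$. As $A_tf=(1-\rho_t)Lf-\Gamma(\rho_t,f)$, we obtain
\begin{equation}\label{Abd}
|A_tF_n|\le C\big(\theta_n^{-1}+(t\theta_n)^{-1/2}\big).
\end{equation}

Let $\zeta_t$ be either $\eta_t$ or $1-\eta_t$, with $\eta_0$ deterministic. Liggett's comparison inequality \cite[Proposition VIII.1.7]{Lig} gives
\begin{equation}\label{neg}
E\prod_{x\in S}\zeta_t(x)\le\prod_{x\in S}P_t\zeta_0(x)\quad\text{for every finite }S.
\end{equation}
Hence, for $\phi\geq0$, the moment $E\exp\sum\phi\zeta_t$ is at most its value for independent variables with the same means, and the usual Chernoff bounds apply. Say that an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-c\La^2}$. Separating positive and negative parts, for each deterministic $\phi$ we have
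\begin{equation}\label{conc}
\Big|\sum_x\phi(x)(\eta_t-\rho_t)(x)\Big|\le\La\|\phi\|_{\ell^2}\quad\text{w.o.p.}
\end{equation}
If $0\le\phi\le1$ and $E\sum\phi\zeta_t\le1$, then also $\sum\phi\zeta_t\le\La^2$ w.o.p. We apply such bounds to polynomially many $\phi$ at once. All our integrands are bounded by powers of $n$, so the exceptional events contribute $O(n^{-10})$ and will be ignored.

Finally, the jumps attempted by the tagged particle form a Poisson process of intensity $p$. By subadditivity,
\begin{equation}\label{mom}
E\sup_{s\le t}|X_s|^{\alpha/2}\le Ct .
\end{equation}

\section{The entropy of the tagged particle}\label{s3}

In this section and the next, $\eta_0$ is deterministic and has finitely many particles. This suffices for Theorem \ref{t2}. Indeed, the path of $X$ up to time $T$ almost surely depends on finitely many values of $\eta_0$, so we may replace $\eta_0$ by $\eta_0\one_{B(0,R)}$ and let $R\to\infty$.

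Define
\[
h_t(x)=P(X_t=x\mid\eta_t),\qquad H_t=-E\sum_xh_t(x)\log h_t(x).
\]
The quantity $H_t$ is at most the entropy of $X_t$. Comparison with the distribution proportional to $(1+|x|/N)^{-d-1}$ gives, for $N\geq1$,
\begin{equation}\label{Hup}
H_t\le d\log N+C+(d+1)E\log(1+|X_t|/N).
\end{equation}
In particular $H_t\le C\log(2+t)$, by \eqref{mom}.

Given $t<t'$, let each particle carry its value of $h_t$ from time $t$ to time $t'$, and call the resulting function $\tilde h$. It is a rearrangement of $h_t$. It is also the law of $X_{t'}$ given $\eta_t$ and the clocks in $[t,t']$. Therefore $h_{t'}=E[\tilde h\mid\eta_{t'}]$ and
\begin{equation}\label{hell}
H_{t'}-H_t=E\sum_x\tilde h\log\frac{\tilde h}{h_{t'}}\geq E\sum_x\Big(\sqrt{\tilde h}-\sqrt{h_{t'}}\Big)^2 .
\end{equation}

Write $\delta_t(x,y)=(\sqrt{h_t(x)}-\sqrt{h_t(y)})^2$. Let $x^*$ be the particle of $\eta_t$ closest to $x$, with a fixed rule for ties, and put $\bar h_t(x)=h_t(x^*)$. Call a pair $(x,y)$ \emph{$m$-active} if both $B(x,m)$ and $B(y,m)$ contain a particle and at least one of them contains a hole. Set
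\[
\mc E_m(t)=E\sum_{(x,y)\ m\text{-active}}p(y-x)\,\delta_t(x^*,y^*).
\]

\begin{proposition}\label{pE}
There is $C=C(p)$ such that, for all $m\geq1$ and $0\le s<s'$,
\[
\int_s^{s'}\mc E_m(t)\,dt\le Cm^C\big(1+H_{s'+2}-H_s\big).
\]
\end{proposition}

\begin{proof}
We use the following fact repeatedly. In a time interval of length $1/2$ or $1$, a prescribed sequence of boundedly many rings occurs, with no other ring at a prescribed set of boundedly many sites, with probability at least $c$ times the product of the rates. By \eqref{hub}, the label at $w$ can thus be sent to any site of $B(w,m)$, through $w+z_m$, with probability at least $cm^{-C}$.

\emph{Step 1: nearby particles.} Define
\begin{align*}
\gamma_m(x)&=\one\{B(x,m)\text{ contains a hole}\}+\sum_{b\in B(x,m)}\sum_{w\notin\eta_t}p(w-b),\\
\mc D_m(t)&=E\sum_{x,x'\in\eta_t,\ |x-x'|\le m}\gamma_m(x)\,\delta_t(x,x').
\end{align*}
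We claim that
\begin{equation}\label{loc}
\mc D_m(t)\le Cm^C(H_{t+1}-H_t).
\end{equation}
Fix distinct $x,x'$ with $|x-x'|\le m$, and two distinct sites $y_1,y_2\in B(x+z_m,m)$. Suppose that $x,x'\in\eta_t$. Let $\mc G$ be the event that no clock at $x$ or $x'$ rings in $[t,t+\frac12]$ and that $y_1$ is a hole at time $t+\frac12$. Then
\begin{equation}\label{bring}
P(\mc G\mid\eta_t)\geq cm^{-C}\gamma_m(x).
\end{equation}
To see this, let $C_1$ be a large constant. If $B(x,C_1m)$ contains a hole, send its label to $y_1$ in two rings that avoid $x,x'$, and use $\gamma_m\le Cm^d$. Otherwise fix $b\in B(x,m)$. For each hole $w$, send its label to $w+y_1-b$ in two rings, and then to $y_1$ by a ring of rate $p(w-b)$. These rings avoid $x,x'$ if $C_1$ is large, and the events for different $w$ are disjoint. Summing over $w$ and averaging over $b$ gives \eqref{bring}.

Suppose that $\mc G$ occurs and that, during $[t+\frac12,t+1]$, no clock rings between $\{x,x',y_1,y_2\}$ and its complement. The second event is independent of the first and has probability at least $c$. Compare two behaviors of the clocks inside this set during $[t+\frac12,t+1]$. In the first there is no ring. In the second the rings are, in order,
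\[
\{y_1,x\},\quad\{x,y_2\},\quad\{y_2,x'\},\quad\{x',y_1\},\quad\{y_2,x\}.
\]
Each behavior has probability at least $cm^{-C}$. Whether or not $y_2$ is occupied, the second restores all four occupation variables and takes the particle from $x$ to $x'$. So, for fixed values of all the other clocks, both give the same $\eta_{t+1}$ and hence the same $h_{t+1}(x')$. But $\tilde h(x')$ equals $h_t(x')$ in the first case and $h_t(x)$ in the second. By the triangle inequality,
\[
E\Big(\sqrt{\tilde h(x')}-\sqrt{h_{t+1}(x')}\Big)^2\geq cm^{-C}E\big[\one\{x,x'\in\eta_t\}\gamma_m(x)\delta_t(x,x')\big].
\]
Summing over $x'$ and $x\in B(x',m)$ and using \eqref{hell} proves \eqref{loc}.

\emph{Step 2: a particle and the neighbors of its target.} Let
\[
\mc J_m(t)=E\sum_{x\in\eta_t,\ y\notin\eta_t,\ |x-y|>m}p(y-x)\sum_{y'\in\eta_t\cap B(y,m)}\delta_t(x,y').
\]
We claim that
\begin{equation}\label{far}
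\int_s^{s'}\mc J_m(t)\,dt\le Cm^C(1+H_{s'+1}-H_s).
\end{equation}
Tile $\bb Z^d$ by cubes $Q$ of side $2m+1$. For a probability $h$ on $\eta$, let $h(Q)$ be its mass in $Q$, let $\eta(Q)$ be the number of particles in $Q$, and put
\[
D_Q=\sum_{x\in Q\cap\eta}h(x)\log\frac{h(x)\eta(Q)}{h(Q)},\qquad D=\sum_QD_Q\in[0,\,d\log(2m+1)].
\]
Relative entropy lies between the squared Hellinger distance and the $\chi^2$ distance. Hence, with $x,x'$ ranging over $Q\cap\eta$,
\begin{equation}\label{DQ}
\tfrac12\max_{x,x'}\big(\sqrt{h(x)}-\sqrt{h(x')}\big)^2\le D_Q\le2\sum_{x,x'}\big(\sqrt{h(x)}-\sqrt{h(x')}\big)^2 .
\end{equation}

The entropy of $h$ plus $D$ equals $-\sum_Qh(Q)\log(h(Q)/\eta(Q))$, which is concave in $h$. Put $\widehat H_t=H_t+E\,D(h_t,\eta_t)$. Jensen's inequality gives $\widehat H_{t+\epsilon}\geq H_t+E\,D(\tilde h,\eta_{t+\epsilon})$. Since the number of particles is finite, uniformly in $t$,
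\[
\widehat H_{t+\epsilon}-\widehat H_t\geq\epsilon\,E\sum_{x\in\eta_t,\,y\notin\eta_t}p(y-x)(D^{x\to y}-D)-O(\epsilon^2).
\]
Here $D^{x\to y}$ is computed after moving the particle at $x$, with its value of $h_t$, to $y$. Integrate over $[s,s']$, divide by $\epsilon$, and let $\epsilon\to0$. The time integral of the last expectation is then at most $H_{s'+1}-H_s+d\log(2m+1)$.

A jump within a cube does not change $D$. For $x\in Q$ and $y\in Q'\neq Q$, \eqref{DQ} gives
\[
D^{x\to y}-D\geq cm^{-d}\sum_{y'\in Q'\cap\eta_t}\delta_t(x,y')-D_Q-D_{Q'} .
\]
Fix a cube and any site $x_0$ in it. Particles leave the cube at rate at most $\gamma_{2m}(x_0)$, and enter it at rate at most $Cm^d\gamma_{2m}(x_0)$. So the two negative terms contribute at most $Cm^d\mc D_{2m}(t)$, by \eqref{DQ}. Use \eqref{loc}, keep the jumps for which $y$ is the center of $Q'$, and sum over the translates of the tiling. This proves \eqref{far}.

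\emph{Step 3: active pairs.} Let $m'=Mm$. The active pairs with $|x-y|\le3m'$ contribute at most $Cm^C\mc D_{5m'}(t)$ to $\mc E_m(t)$. For the others, we may assume by symmetry that $B(y,m)$ contains a hole $w$.

With conditional probability at least $cm^{-C}$, the following happens in $[t,t+1]$. The label at $w$ goes to $y$ through $y+z_m$, and the label at $x^*$ goes to $x$ through $x+z_m$. A label already in place does not move. No other clock rings at these sites or at $y^*$.

On this event, at time $t+1$ the site $y$ is a hole and the particle from $y^*$ is at some $y'\in B(y,m')$. The site $x$ holds a particle coming from some $x''\in B(x,m')$, and $x''=x^*$ unless $x$ was a hole at time $t$. The triangle inequality gives
\[
\tfrac14\delta_t(x^*,y^*)\le\delta_t(x^*,x'')+\delta_{t+1}(x,y')+\sum_{b\in\{x,y'\}}\Big(\sqrt{\tilde h(b)}-\sqrt{h_{t+1}(b)}\Big)^2 .
\]
Multiply by $p(y-x)$, take expectations, and sum. Since $\sum_zp(z)=1$,
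\[
\mc E_m(t)\le Cm^C\big\{\mc D_{5m'}(t)+\mc J_{m'}(t+1)+H_{t+1}-H_t\big\}.
\]
The proposition follows from \eqref{loc}, \eqref{far} and the monotonicity of $H_t$.
\end{proof}

\section{Replacing the environment by its mean}\label{s4}

We now prove Theorem \ref{t2}. By Dynkin's formula, it is enough to bound $\int_0^{K\theta_n}|\mc R_t|\,dt$, where
\[
\mc R_t=E\sum_zp(z)\,\nabla_zF_n(X_t)\,(\eta_t-\rho_t)(X_t+z).
\]
For $1\le\ell\le n$, write $\mc R_t=\mc R_t^{\le\ell}+\mc R_t^{>\ell}$ according to the size of $z$. Put $\sigma^2=\sum_{|z|\le\ell}|z|^2p(z)$. We drop the time index when no confusion arises.

\subsection{Small jumps}\label{s41}

For a coordinate $j$, let $G=n^{-1}(\partial_jF)(\cdot/n)$ and $k(z)=z_jp(z)\one\{|z|\le\ell\}$. By Taylor's formula, $\mc R_t^{\le\ell}$ is the sum of a remainder and, for each $j$, of two terms. The remainder is $O(\sigma^2/n^2)$. Since $k$ is odd, the term containing $\rho_t$ is
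\begin{equation}\label{rhoterm}
O\Big(\sigma n^{-1}\sup_{B(0,Kn)}\Gamma(\rho_t)^{1/2}\Big).
\end{equation}
The term containing $\eta_t$ is
\[
S_t=E\sum_{x,y}k(y-x)\,G(x)\bar h(x)\,\eta(x)\eta(y).
\]
For any finitely supported $w$ and any constant $\chi$,
\[
\sum_{x,y}k(y-x)w(x)\eta(x)\eta(y)=\frac12\sum_{x,y}k(y-x)\big(\eta(x)\eta(y)-\chi\big)\big(w(x)-w(y)\big).
\]
We take $\chi=0$ where the density is low and $\chi=1$ where it is high.

Fix a Lipschitz function $\psi:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. Put
\begin{align*}
G_1&=\psi(\rho_t)G,&\chi_1(x,y)&=\eta(x)\eta(y),\\
G_2&=(1-\psi(\rho_t))G,&\chi_2(x,y)&=1-\eta(x)\eta(y),
\end{align*}
and $g_i=\bar h\,\one\{G_i\neq0\}$. The identity above gives
\begin{multline}\label{S}
|S_t|\le E\sum_{i=1,2}\ \sum_{|x-y|\le\ell}|y-x|\,p(y-x)\chi_i(x,y)\Big\{\big(|G_i(x)|\wedge|G_i(y)|\big)|g_i(x)-g_i(y)|\\
+|G_i(x)-G_i(y)|\big(g_i(x)+g_i(y)\big)\Big\}.
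\end{multline}

Call $x$ \emph{$m$-bad} if $\rho_t(x)<\frac23$ and $B(x,m)$ contains no hole, or if $\rho_t(x)>\frac13$ and $B(x,m)$ contains no particle. By \eqref{grad} and \eqref{neg},
\begin{equation}\label{bad}
P(x\text{ is $m$-bad})\le Ce^{-cm}\qquad\text{for }t\geq\La^5,\ m\le\La^2 .
\end{equation}

\begin{lemma}\label{lS}
Let $\Pi$ be a symmetric set of pairs at distance at most $\ell$, possibly depending on $\eta_t$, with no $m$-bad endpoint. Its contribution to \eqref{S} is at most
\[
Cm^dn^{-1}W_t(\Pi)^{1/2}\big(\mc E_m(t)+t^{-1}+\theta_n^{-1}\big)^{1/2},
\]
where
\[
W_t(\Pi)=E\sum_i\sum_{(x,y)\in\Pi}|y-x|^2p(y-x)\chi_i(x,y)g_i(x)\le Cm^d\sigma^2 .
\]
\end{lemma}

\begin{proof}
If $(x,y)\in\Pi$ and $\chi_i(x,y)g_i(x)\neq0$, then $|x^*-x|\le m$. Indeed, $x$ is occupied when $i=1$, and $\rho_t(x)>\frac13$ when $i=2$. So for these terms
\begin{equation}\label{gi}
g_i(x)\le\sum_{x'\in B(x,m)}h(x'),
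\end{equation}
which gives the bound on $W_t$.

If $\chi_i(x,y)$, $G_i(x)$ and $G_i(y)$ are all nonzero, then $(x,y)$ is $m$-active. For $i=1$, both sites are occupied and have a hole within distance $m$. For $i=2$, both have a particle within distance $m$ and one of them is a hole. For such pairs,
\[
|g_i(x)-g_i(y)|^2\le2\delta_t(x^*,y^*)\big(g_i(x)+g_i(y)\big).
\]
Apply the Cauchy--Schwarz inequality to each term of \eqref{S}. For the first, use $|G_i|\le C/n$. For the second, use \eqref{gi} and the bound $\Gamma(G_i)\le Cn^{-2}(t^{-1}+\theta_n^{-1})$, which follows from \eqref{grad}.
\end{proof}

Take $m=\La^2$. For $t\geq\La^5$, w.o.p.\ there is no $m$-bad site in $B(0,(K+1)n)$. For smaller $t$ we use the trivial bound $|\mc R_t^{\le\ell}|\le C\sigma/n$. Note also that $\sigma^2\theta_n\le Cn^2$. Lemma \ref{lS}, Proposition \ref{pE} and the bound $H_t\le C\log(2+t)$ then yield
\begin{equation}\label{crude}
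\int_0^T|\mc R_t^{\le\ell}|\,dt\le\La^C\,\frac{\sigma\sqrt T}n,\qquad1\le T\le K\theta_n .
\end{equation}

\subsection{The case $0<\alpha<2$}

Choose $\ell=n^{2/(d+2)}$. As $\sigma^2\le C\ell^{2-\alpha}$, the bound \eqref{crude} is at most $\La^C(\ell/n)^{1-\alpha/2}$. For the long jumps,
\[
\sum_{|z|>\ell}p(z)^2\big(\nabla_zF_n(x)\big)^2\le C\ell^{-d-\alpha}\theta_n^{-1}.
\]
We apply \eqref{conc} to all $x\in B(0,n^2)$ at once. If $|X_t|>n^2$, the sum defining $\mc R_t^{>\ell}$ is $O(n^{-d-2\alpha})$. Hence
\[
\int_0^{K\theta_n}|\mc R_t^{>\ell}|\,dt\le C\La\,(n^\alpha\ell^{-d-\alpha})^{1/2}.
\]
Both powers of $n$ equal $n^{-d(2-\alpha)/(2d+4)}$. This proves Theorem \ref{t2} for $\alpha<2$.

\subsection{The case $\alpha=2$: a dichotomy}

Put $T=K\theta_n$. Now $\sigma^2\le C\log(2\ell)$ and $|\mc R_t^{>n}|\le Cn^{-2}$, so jumps longer than $n$ contribute $O(1/\La)$. By \eqref{crude} with $\ell=n$, we can fix $a_0$ such that
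\[
t_0=n^2\La^{-a_0}\quad\text{satisfies}\quad\int_0^{t_0}|\mc R_t|\,dt\le C/\La .
\]
Apply \eqref{crude} and \eqref{Abd} to a bump function, with $n\La^b$ in place of $n$. For each fixed $b\geq1$ we get
\begin{equation}\label{conf}
P(|X_t|>n\La^b)\le\La^{C-b},\qquad t\le T+2,
\end{equation}
with $C$ independent of $b$.

Let $a\geq2$ be a constant, to be fixed in Section \ref{s44}. We distinguish two cases.

\emph{Case I: one of the two species, particles or holes, initially occupies fewer than $n^d\La^{-a}$ sites of $B(0,n\La^a)$.} Let $\zeta_t$ be the occupation variables of this species, and $\kappa_t=P_t\zeta_0$. We use the standard bounds $P_t(x)\le Ct^{-d/2}$ and $\sum_{|x|>R}P_t(x)\le CtR^{-2}\log R$. They give
\begin{equation}\label{rare}
\kappa_t(x)\le\La^{C-a}\qquad\text{for }|x|\le n\La,\ t\in[t_0/2,T],
\end{equation}
with $C$ independent of $a$.

\emph{Case II: both species occupy at least that many sites.} For $b\geq a$ and $N=n\La^b$, we have
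\[
P_t(x)\geq c\,(t/N^2)^2N^{-d}\qquad\text{for }|x|\le3N,\ t\le T.
\]
Indeed, by \eqref{hub} the walk is the sum of three independent walks, two of which jump uniformly in $\pm B(z_N,5N)$ at rate $cN^{-2}$. Ask that each of these two jump exactly once, and that the third end in $B(0,N)$. Consequently, for a constant $C_b$ depending on $b$,
\begin{equation}\label{nondeg}
\min(\rho_t,1-\rho_t)\geq\La^{-C_b}\qquad\text{on }B(0,2N),\ t\in[t_0/2,T].
\end{equation}

\subsection{The case $\alpha=2$: one species is rare}\label{s44}

Let $\zeta'_t$ be $\zeta_t$ with its value at $X_t$ set to zero.

\begin{lemma}\label{liso}
For each $A\geq1$, if $a$ is large enough, then in Case I and for $t\in[t_0,T]$,
\[
P\big(|X_t|\le(K+1)n,\ \zeta'_t\not\equiv0\text{ on }B(X_t,\La^A)\big)\le\La^{-A}.
\]
\end{lemma}

\begin{proof}
We first show that, for each $A_1$, if $a$ is large then for $t\in[t_0/2,T]$,
\begin{equation}\label{two}
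P\Big(|X_t|\le(K+2)n,\ \sum_{y\in B(X_t,\La^{A_1})}\zeta_t(y)\geq2\Big)\le\La^{-A_1}.
\end{equation}
Let $\tau$ be a large power of $\La$, and $\phi=P_\tau\zeta_{t-\tau}$, whose mean is $\kappa_t$. Take $a$ large in terms of $\tau$. By \eqref{rare}, \eqref{conc} and the bound stated after it, w.o.p.\ for all $|y|\le n\La/2$,
\[
\phi(y)\le C\La\tau^{-d/4},\qquad\sum_{y'\in B(y,2\tau^2)}\phi(y')\le\La^2 .
\]
By \eqref{mom}, $|X_t-X_{t-\tau}|\le\tau^2$ except with probability $C/\tau$. Condition on the state at time $t-\tau$ and use \eqref{neg} for two points. The expected number of pairs of $\zeta_t$-particles in $B(X_{t-\tau},2\tau^2)$ at mutual distance at most $2\La^{A_1}$ is at most $C\La^{dA_1+3}\tau^{-d/4}$. This proves \eqref{two}.

If the particles are rare, the tagged particle is one of them, and the lemma follows from \eqref{two}.

Suppose that the holes are rare. Let $\tau_1$ be another large power of $\La$, and put $R=\tau_1^2$, $R'=R^{d+2}$ and $x_0=X_{t-\tau_1}$. The tagged particle stays in $B(x_0,R/2)$ during $[t-\tau_1,t]$, except with probability $C/\tau_1$. By \eqref{two} with $A_1$ large, we may assume that $B(x_0,R')$ contains at most one hole at time $t-\tau_1$.

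Fill all the holes outside this ball, and run the modified system with the same clocks. The two systems agree on $B(x_0,R)$, and have the same tagged particle, unless a label from outside $B(x_0,R')$ visits $B(x_0,R)$. A label that enters stays put for one unit of time with probability $e^{-1}$. So, by the symmetry of $P_s$, the expected number of such labels is at most $CR^d\tau_1^2/R'\le C/R$.

In the modified system, the position of the hole relative to the tagged particle, if there is a hole, is a Markov chain on $\bb Z^d\setminus\{0\}$. It jumps from $y$ to $y'$ at rate $p(y'-y)$, and from $y$ to $-y$ at the additional rate $p(y)$. These rates are symmetric. By \eqref{hub} they are bounded below on an infinite connected spanning subgraph. Nash's inequality therefore bounds the transition probabilities at time $\tau_1$ by $C\tau_1^{-1/2}$. The hole lies within distance $\La^A$ with probability at most $C\La^{dA}\tau_1^{-1/2}$, and it remains to take $\tau_1$ large.
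\end{proof}

We apply Section \ref{s41} with $\ell=n$ and $m=\La^2$. For $t\in[t_0,T]$, put
\[
U_t=\max_{|y|\le m}\sum_{|z|\le n}|z|^2p(z)\,E\big[\zeta'_t(X_t+y)+\zeta'_t(X_t+y+z);\,|X_t|\le(K+1)n\big].
\]
Let $A\geq3$. Bound $\zeta'_t(X_t+y)$, and $\zeta'_t(X_t+y+z)$ for $|z|\le\La^A/2$, by Lemma \ref{liso}. Bound the remaining sum by \eqref{rare} and \eqref{conc}. For $a$ large, this gives $U_t\le C\La^{1-A/2}$.

By \eqref{rare}, $G_2=0$ if the particles are rare, and $G_1=0$ if the holes are rare. In both cases \eqref{gi} gives $W_t\le Cm^dU_t$. Since $|\eta-\rho|\le\zeta+\kappa$, the Taylor remainder is at most $Cn^{-2}(U_t+\La^{C-a})$. In \eqref{rhoterm} we use $\Gamma(\rho_t)\le\kappa_t/t$. Lemma \ref{lS} and Proposition \ref{pE} now give
\[
\int_{t_0}^T|\mc R_t^{\le n}|\,dt\le\La^{C-A/4},
\]
with $C$ independent of $A$. We fix $A$, and then $a$, so that this is at most $1/\La$. Theorem \ref{t2} is proved in Case I.

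\subsection{The case $\alpha=2$: both species are present}

Let $K_0\geq4$ be a constant, to be fixed below independently of all the choices that follow. Choose $b\geq a$ so that the bound in \eqref{conf} is at most $\La^{-K_0}$. Put $N=n\La^b$ and $m_1=\La^{C_b+2}$. In this subsection $C'$ denotes constants that may depend on $K_0$ and $b$.

By \eqref{nondeg} and \eqref{neg}, for $t\in[t_0/2,T]$, w.o.p.\ every ball of radius $m_1$ centered in $B(0,7N/4)$ contains both species. Then all pairs in that region are $m_1$-active, and $\bar h$ has mass at most $Cm_1^d$ there. Write $|\nabla f|=\sum_e|\nabla_ef|$, the sum being over unit vectors. Join neighboring sites $x,x+e$ through $x+z_1$, and use the Cauchy--Schwarz inequality and Proposition \ref{pE}. We obtain
\begin{equation}\label{BV}
\int_{t_0/2}^TE\sum_{x\in B(0,3N/2)}|\nabla\bar h_t(x)|\,dt\le\La^{C'}n .
\end{equation}

\begin{lemma}\label{lspread}
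There is $\beta=\La^{C'}n^{-d}$ such that
\[
E\sum_x(h_t(x)-\beta)_+\le C\La^{-K_0}\qquad\text{for all }t\geq t_0.
\]
Moreover $H_{T+2}-H_{t_0}\le C'\log\La$.
\end{lemma}

\begin{proof}
By \eqref{BV}, at some time $t_1\in[t_0/2,t_0]$ the expectation in that formula is at most $\La^{C'}/n$. Cover $B(0,N)$ by disjoint cubes of side $R=n\La^{-C'-K_0}$. By the $\ell^1$ Poincar\'e inequality, the expected $\ell^1$ distance between $\bar h_{t_1}$ and its averages on these cubes is at most $C\La^{-K_0}$. The averages are at most $\beta=Cm_1^dR^{-d}$. Since $h\le\bar h$, the first claim at time $t_1$ follows from \eqref{conf}. It persists at later times, by Jensen's inequality and $h_{t'}=E[\tilde h\mid\eta_{t'}]$.

In particular $P(h_{t_0}(X_{t_0})>2\beta)\le C\La^{-K_0}$, so
\[
H_{t_0}=-E\log h_{t_0}(X_{t_0})\geq d\La-C'\log\La .
\]
On the other hand, \eqref{mom} gives $E\log^2(1+|X_{T+2}|)\le C\La^2$. By \eqref{conf} and the Cauchy--Schwarz inequality, $E\log(1+|X_{T+2}|/N)\le C$. So \eqref{Hup} gives $H_{T+2}\le d\La+C'\log\La$.
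\end{proof}

Let $\ell=\La^{a_1}$, where $a_1$ will be chosen last. Then $\sigma^2\le Ca_1\log\La$.

\emph{Jumps of size at most $\ell$.} Put $m_0=(\log\La)^2$. Apply Lemma \ref{lS} with $m=m_0$ to the pairs having no $m_0$-bad endpoint. By Proposition \ref{pE} and Lemma \ref{lspread}, their contribution over $[t_0,T]$ is at most
\[
C'm_0^C\,\frac{\sigma\sqrt T}n\,\sqrt{\log\La}\le\La^{-1/2}(\log\La)^C .
\]
The Taylor remainder and \eqref{rhoterm} obey the same bound.

To the remaining pairs, apply Lemma \ref{lS} with $m=\La^2$. By \eqref{gi}, their $W_t$ is at most $C\La^{2d}\sigma^2$ times
\[
P\big(|X_t|\le(K+1)n,\ B(X_t,\ell+\La^2)\text{ contains an $m_0$-bad site}\big).
\]
Write $h_t\le(h_t-\beta)_++\beta$ and use Lemma \ref{lspread} and \eqref{bad}. This probability is at most
\[
C\La^{-K_0}+C\beta n^d(\ell+\La^2)^de^{-cm_0}\le C\La^{-K_0}
\]
for large $n$. These pairs therefore contribute at most $\La^{C-K_0/2}$, with $C$ depending only on $p$ and $K$. We fix $K_0$ so that this is at most $1/\La$.

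\emph{Jumps of size between $\ell$ and $n$.} Write $\bar\eta=\eta-\rho$. The Taylor remainder is a linear statistic of $\bar\eta$ whose coefficients have $\ell^2$ norm at most $Cn^{-2}\ell^{-d/2}$. By \eqref{conc}, it contributes at most $C\ell^{-d/2}$.

For the linear term, let $r=2^i\ell<n$, and now put
\[
k(z)=z_jp(z)\one\{r<|z|\le2r\wedge n\},\qquad w=G\bar h,\qquad w'=\rho w .
\]
Thus $k$ is odd and $|k|\le Cr^{-d-1}$. Writing $\eta=\rho+\bar\eta$ at $x$, we get
\begin{multline*}
\sum_{x,y}k(y-x)w(x)\eta(x)\bar\eta(y)\\
=\sum_{x,y}k(y-x)\bar\eta(y)\Big\{w'(x)-w'(y)+\tfrac12\bar\eta(x)\big(w(x)-w(y)\big)\Big\}.
\end{multline*}
So it is enough to bound, for $\phi\in\{w,w'\}$,
\[
I(\phi)=\sum_x\Big|\sum_yk(y-x)\bar\eta(y)\big(\phi(x)-\phi(y)\big)\Big| .
\]

Tile the lattice by cubes $Q$ of side $s=\sqrt r$, and let $\phi_s$ be obtained by averaging $\phi$ on each cube. Since $\|\phi-\phi_s\|_1\le Cs\|\nabla\phi\|_1$, we have
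\[
I(\phi-\phi_s)\le C(s/r)\|\nabla\phi\|_1 .
\]
By \eqref{conc}, w.o.p.\ $|\sum_{y\in Q}k(y-x)\bar\eta(y)|\le C\La r^{-d-1}s^{d/2}$ for all relevant $x$ and $Q$. This event does not involve $\phi$, and on it
\[
I(\phi_s)\le C\La r^{-d-1}s^{-d/2}\sum_{|x-y|\le3r}|\phi_s(x)-\phi_s(y)|\le C\La s^{-d/2}\|\nabla\phi\|_1 .
\]
Hence $I(\phi)\le C\La r^{-1/4}\|\nabla\phi\|_1$.

By \eqref{BV}, \eqref{grad} and the bounds $|G|\le C/n$ and $|\nabla G|\le C/n^2$,
\[
\int_{t_0}^TE\|\nabla\phi\|_1\,dt\le\La^{C'} .
\]
Summing over $r$ gives a total of at most $\La^{C'}\ell^{-1/4}$, with $C'$ independent of $a_1$. We take $a_1$ so large that this is at most $1/\La$. The proof of Theorem \ref{t2} is complete. \qed

\section{Invariance principle for $X_t^n$}\label{s5}

The stable process has a smooth, everywhere positive density, all of whose derivatives are integrable. Hence $\|\nabla^kv_t\|_\infty\le C_kt^{-k/\alpha}$. The argument for \eqref{grad} and \eqref{Abd} applies to $\bb L$ as well. For a fixed $F\in C_c^\infty$ and $F_R=F(\cdot/R)$, it gives
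\begin{equation}\label{Acont}
|\mc A_tF_R|\le C\big(v_tR^{-\alpha}+(v_t/t)^{1/2}R^{-\alpha/2}\big).
\end{equation}

\subsection{Tightness and characterization of limit points}

Apply Theorem \ref{t2} and \eqref{Abd} to bump functions. For $\epsilon>0$, $\delta\le1$ and $R\geq1$ we get
\begin{align*}
\limsup_n\,\sup_{\eta_0}\,\sup_{t\le\delta}P(|X^n_t|>\epsilon)&\le C_\epsilon\sqrt\delta,\\
\limsup_n\,\sup_{\eta_0}P(|X_t^n|>R)&\le C_tR^{-\alpha/2}.
\end{align*}
These bounds are uniform in $\eta_0$. So the strong Markov property and Aldous' criterion show that $\{X^n\}$ is tight, whatever the initial distributions.

\begin{lemma}\label{lgen}
Suppose that deterministic initial configurations are associated to $u_0$. For each $t>0$, the distributions of $\eta_{t\theta_n}$ are associated to $u_t$. Moreover, for $F\in C_c^\infty$,
\[
\theta_nA_{t\theta_n}F_n(x)-\mc A_tF(x/n)\to0,
\]
uniformly for $x/n$ in compact sets.
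\end{lemma}

\begin{proof}
By the symmetry of $P_t$ and the convergence of the rescaled walk, $\rho_{t\theta_n}(\lfloor n\,\cdot\rfloor)$ converges weakly to $u_t$. With \eqref{conc}, this proves the first claim.

The kernel $P_{t\theta_n}$ has as a convolution factor the law $P'$ of the sum of the jumps of size at most $n$. The Fourier transform of $P'$ at $\xi/n$, $\xi\in[-\pi n,\pi n]^d$, is $e^{-t\Psi_n(\xi)}$, where
\[
\Psi_n(\xi)=\theta_n\sum_{|z|\le n}p(z)\big(1-\cos(z\cdot\xi/n)\big)\geq c|\xi|^{\alpha/2}-C .
\]
The lower bound comes from the bound on $p$ in a cone when $|\xi|/n$ is small, and from irreducibility otherwise. Each derivative of $\Psi_n$ of positive order is $O(1+|\xi|)$, uniformly in $n$.

Integration by parts in the inversion formula bounds the $k$-th differences of $P'$ at $x$ by $C_{k,t}n^{-d-k}(1+|x|/n)^{-d-1}$. So the $k$-th differences of $\rho_{t\theta_n}$ are $O(n^{-k})$ for every $k$. The convergence to $u_t$ is therefore locally uniform, together with all rescaled differences. The second claim follows by Taylor expansion from $A_tf=L((1-\rho_t)f)-fL(1-\rho_t)$.
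\end{proof}

Fix $0\le s<t$ and $F\in C_c^\infty$. Let $\Delta_n(x,\eta)$ be the expectation of
\[
F(X^n_t)-F(X^n_s)-\int_s^t\mc A_rF(X^n_r)\,dr
\]
given that the state at time $s\theta_n$ is $(x,\eta)$. It is bounded, by \eqref{Acont}. Suppose that $x_n/n$ is bounded and that the $\eta^n$ are associated to $u_s$. Then $\Delta_n(x_n,\eta^n)\to0$, by Theorem \ref{t2} and Lemma \ref{lgen} for the restarted process, tightness, \eqref{Abd} and dominated convergence.

The actual state at time $s\theta_n$ has these two properties in probability, by tightness and Lemma \ref{lgen}. Passing to almost surely convergent subsequences, we get $E|\Delta_n(X_{s\theta_n},\eta_{s\theta_n})|\to0$. Hence every limit point of $X^n$ solves the martingale problem.

Every measurable profile is associated to some sequence of product measures. The same argument therefore gives existence of a solution from any starting point $(s,x)$.

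\subsection{Uniqueness of the martingale problem}

If $v_0=0$ almost everywhere, then $\mc A_t=0$ and $\mc Z\equiv0$. Otherwise $v$ is smooth and positive for $t>0$, which we now assume.

\emph{Starting at a positive time.} Take a solution from $(s,x)$ with $s>0$, stopped on leaving a bounded space-time cylinder. Put $V=(1+1/v)\bb Lv$. For $F\in C_c^\infty$,
\[
(\partial_t+\mc A_t)(F/v_t)=v_t^{-1}\big(v_t\bb LF-V_tF\big).
\]
Define
\[
N_t=\frac{v_s(x)}{v_t(\mc Z_t)}\exp\int_s^tV_r(\mc Z_r)\,dr .
\]
Then $N_tF(\mc Z_t)-\int_s^tN_r(v_r\bb LF)(\mc Z_r)\,dr$ is a martingale. Letting $F\uparrow1$ shows that the stopped process $N$ is a positive martingale of mean one.

Under the measure with density $N$, the process $\mc Z$ has generator $v_t\bb L$. The time change $\int_s^tv_r(\mc Z_r)\,dr$ turns it into a stopped stable process $Y$. The inverse time change solves $\dot\tau(r)=1/v_{\tau(r)}(Y_r)$, which is Lipschitz in $\tau$ in the cylinder. So the tilted law is unique, and hence so is the original one.

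By the general theory \cite[Section 4.4]{EK}, the solutions $P_{s,x}$, $s>0$, form a measurable strong Markov family. Any solution started at time $0$ follows this family from each positive time on. It remains to show that two solutions with $\mc Z_0=0$ have the same one-time marginals.

\emph{A criterion at time zero.} Let $\mathsf d(t)$ be the total variation distance between these marginals. It is nonincreasing on $(0,\infty)$. Suppose we find $s_k<t_k\to0$ and radii $r_k$ such that, for each $K\geq1$:
\begin{itemize}
\item[(i)] both solutions satisfy $\limsup_kP(|\mc Z_{s_k}|>Kr_k)\le CK^{-\alpha/2}$;
\item[(ii)] for large $k$ and all $x,x'\in B(0,Kr_k)$, the laws of $\mc Z_{t_k}$ under $P_{s_k,x}$ and $P_{s_k,x'}$ are at distance at most $1-c_K$, where $c_K>0$.
\end{itemize}
Then $\mathsf d(t_k)\le\mathsf d(s_k)-c_K(\mathsf d(s_k)-CK^{-\alpha/2}-o(1))$. Letting $k\to\infty$ gives $\mathsf d(0+)\le CK^{-\alpha/2}$ for every $K$, so $\mathsf d\equiv0$.

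To verify the criterion, we will establish, for all $K\geq1$ and with $R=Kr_k$,
\begin{gather}
\limsup_k\int_0^{t_k}\sup_{B(0,R)}\big(v_sR^{-\alpha}+(v_s/s)^{1/2}R^{-\alpha/2}\big)\,ds\le CK^{-\alpha/2},\label{u1}\\
\liminf_k\ r_k^{-\alpha}\int_{s_k}^{t_k}\inf_{B(0,R)}v_s\,ds>0.\label{u2}
\end{gather}
By \eqref{Acont} and optional stopping, the integral in \eqref{u1} bounds, up to a constant, the probability of leaving $B(0,R)$ before time $t_k$ from $B(0,R/2)$. In particular \eqref{u1} implies (i).

For $\alpha<2$, the two bounds also imply (ii), by the argument of Bass and Levin \cite{BL}. Choose $K'$ so that, from $\{s_k\}\times B(0,Kr_k)$, the process stays in $B(0,K'r_k)$ until $t_k$ with probability at least $\frac12$. Choose a ball $B'$ of radius $r_k$ outside $B(0,K'r_k)$, at distance of order $r_k$ from it, such that
\[
q(y-x)\geq cr_k^{-d-\alpha}\qquad\text{for }x\in B(0,K'r_k),\ y\in B'.
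\]
This is possible because $q$ is positive on an open cone.

For measurable $0\le\phi\le1$, let $U(s,y)=E_{s,y}\phi(\mc Z_{t_k})$. Replacing $\phi$ by $1-\phi$ if necessary, we may assume that $\{U\geq\frac12\}$ carries half the mass of $(\inf_{B'}v_s)\,ds\,dy$ on $[s_k,t_k]\times B'$. Jumps from $x$ to $y$ occur at rate $q(y-x)v_s(y)$. So by \eqref{u2}, the process leaves $B(0,K'r_k)$ by a jump into this set with probability at least $2c_K>0$. Hence $U(s_k,\cdot)\geq c_K$ on $B(0,Kr_k)$, which gives (ii).

\emph{The case $\limsup_{t\to0}v_t(0)>0$.} Choose $s_k\to0$ with $v_{s_k}(0)\geq c$, and put $t_k=2s_k$ and $r_k=s_k^{1/\alpha}$. The bound \eqref{u1} follows from $v\le1$.

The average of $v_0$ on a ball of radius $Cr_k$ about the origin is bounded below. By positivity of the stable density, $v$ is bounded below on $[s_k,t_k]\times B(0,Kr_k)$, for each $K$ and uniformly in $k$. This gives \eqref{u2} and settles $\alpha<2$.

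For $\alpha=2$, after rescaling, \eqref{sde} is uniformly elliptic on $[1,2]\times B(0,2K)$, with uniformly smooth coefficients. The transition density killed outside this ball is bounded below between points of $B(0,K)$ at times $1$ and $2$ \cite{Aro}. This gives (ii).

\emph{The case $v_t(0)\to0$, $\alpha<2$.} By positivity of the stable density, the averages of $v_0$ on $B(0,r)$ tend to zero as $r\to0$. Hence
\begin{equation}\label{small}
\sup_{|x|\le Ks^{1/\alpha}}v_s(x)\to0\quad\text{as }s\to0,\text{ for each }K.
\end{equation}
Since $v_s\geq0$ and $|\nabla^2v_s|\le Cs^{-2/\alpha}$, we also have
\begin{equation}\label{gla}
\big|\sqrt{v_s(x)}-\sqrt{v_s(0)}\big|\le C|x|s^{-1/\alpha}.
\end{equation}

Let $J(t)=\int_0^tv_s(0)\,ds$, and let $t_k$ maximize $J(t)/\sqrt t$ on $(0,1/k]$. Put $s_k=t_k/4$ and $r_k^\alpha=J(t_k)=o(t_k)$. Then $J(s)\le(s/t_k)^{1/2}r_k^\alpha$ for $s\le t_k$. It follows, by a dyadic decomposition for the second bound, that
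\[
\int_{s_k}^{t_k}v_s(0)\,ds\geq\tfrac12r_k^\alpha,\qquad\int_0^{t_k}\big(v_s(0)/s\big)^{1/2}ds\le Cr_k^{\alpha/2}.
\]
The first bound and \eqref{gla} give \eqref{u2}, because $r_k^2t_k^{1-2/\alpha}=o(r_k^\alpha)$.

For \eqref{u1}, fix $\lambda\geq1$. The times $s\le\lambda R^\alpha$ contribute $o(1)$, by \eqref{small} and dominated convergence. By \eqref{gla} and the second bound, later times contribute at most $CK^{-\alpha/2}+C\lambda^{1/2-1/\alpha}$. Letting $\lambda\to\infty$ proves \eqref{u1}.

\emph{The case $v_t(0)\to0$, $\alpha=2$.} Let $Y$ be a centered Gaussian vector with covariance $\mathsf a$, and put
\[
\omega(t,x)=E\big[(1+|Y|^2)\,v_0(x+\sqrt t\,Y)\big].
\]
The function $\omega$ is bounded. As in \eqref{small}, it tends to zero as $t\to0$, uniformly on $|x|\le K\sqrt t$. Differentiating the Gaussian kernel and using the Cauchy--Schwarz inequality gives
\[
|\nabla^2v_t|+|\nabla\sqrt{v_t}|^2\le C\omega/t .
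\]

By the Yamada--Watanabe construction, we can realize two solutions $\mc Z,\mc Z'$ of \eqref{sde} with the same Brownian motion. Both have second moments $O(t)$, since the drift is $O(t^{-1/2})$. Let $\Omega_t$ be the maximum of $\omega(t,\cdot)$ on the segment $[\mc Z_t,\mc Z'_t]$. Then $E\Omega_t\to0$ as $t\to0$. By It\^o's formula, for $0<s<t$,
\[
E\Big[|\mc Z_t-\mc Z'_t|^2\exp\Big\{-C\int_s^t\Omega_r\,\frac{dr}r\Big\}\Big]\le Cs .
\]
As $s\to0$, the integral in the exponent is $o(\log(1/s))$ in probability. Hence $\mc Z_t=\mc Z'_t$ almost surely.

Uniqueness holds in all cases, and Theorem \ref{t1} is proved. \qed

\end{document}
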